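\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\large\bf The Siegel Problem for Nonautonomous and Random Differential Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the bounded nonresonant linear systems $\dot x=A(t)x$ in $\R^n$ all of whose bounded analytic perturbations are analytically linearizable. A saddle has this property if and only if it is kinematically similar to a time change of a constant real diagonal system whose eigenvalues satisfy an explicit arithmetic condition. In particular, no condition on the dichotomy spectrum of a saddle is sufficient. We then give a divergence criterion for systems with a nonuniform dichotomy spectrum. Finally we obtain the corresponding classification of ergodic random saddles.
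\end{abstract}

\section{Introduction and statement of the main results}

A basic question of normal form theory is whether the formal change of variables that linearizes an analytic system converges. For autonomous systems Poincar\'e proved convergence at nonresonant nodes. At saddles small divisors appear. Convergence was proved there by Siegel \cite{Si42,Si52} under a Diophantine condition, and by Bruno \cite{Br} under a weaker one. In the plane Bruno's condition is also necessary, by Yoccoz \cite{Yo} and P\'erez-Marco and Yoccoz \cite{PY}. See \cite{CL,MP} for recent work in higher dimension.

For nonautonomous systems the eigenvalues are replaced by the dichotomy spectrum. Siegmund \cite{Sg} obtained normal forms of finite order, and Wu and Li \cite{WL} obtained analytic normal forms of Poincar\'e type. Zhang \cite{Zh} introduced finite jet normal forms based on the nonuniform dichotomy spectrum, and remarked that an analytic normalization can hardly be expected in that setting. There are now nonautonomous or random versions of the theorems of Sternberg \cite{CDS} and Takens \cite{DTZ}, and of $C^1$ linearization \cite{DZZ,ZLZ}. Much less is known about analytic linearization of saddles. Sufficient conditions were given by Li and Lu \cite{LL} for random systems, and by Fortunati and Wiggins \cite{FW} for constant linear parts. To our knowledge it has not been determined which linear parts admit a Siegel theorem. We answer this question in every dimension.

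Let $A:\R\to M_n(\R)$ be bounded and measurable, and let $\Phi(t,s)$ be the evolution operator of
\begin{equation}\label{lin}
\dot x=A(t)x .
\end{equation}
We study the systems
\begin{equation}\label{non}
\dot x=A(t)x+f(t,x),\qquad f(t,x)=\sum_{k\in\Z_+^n,\ |k|\ge2}f_k(t)x^k .
\end{equation}
The norm of a polynomial or series in $x$ is the supremum of the moduli of its coefficients. Let $\F$ be the Banach space of all $f$ with measurable coefficients and $\|f\|={\rm ess\,sup}_t\|f(t,\cdot)\|<\infty$. After a dilation of $x$, it contains every nonlinearity that is holomorphic and bounded on a ball independent of $t$. Let $\F_{ap}$ be the closed subspace with almost periodic coefficients. A property is {\it generic} if it holds off a meagre set.

A {\it formal linearization} is a series $x=H(t,y)=y+\sum_{|k|\ge2}h_k(t)y^k$ carrying \eqref{non} to \eqref{lin}. Its homogeneous part $h=h^{(r)}$ of degree $r$ solves
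\begin{equation}\label{hom}
\partial_th=A(t)h-D_yh\,A(t)y+F(t,y),
\end{equation}
where $F$ is the part of degree $r$ of $f(t,H)$. We call \eqref{lin} {\it nonresonant} if, for each $r\ge2$, equation \eqref{hom} with $F=0$ has an exponential dichotomy on $\R$. This says that \eqref{hom} has exactly one bounded solution for each bounded $F$, and it follows from the spectral nonresonance condition of \cite{Sg}. Every $f\in\F$ then has a unique formal linearization with bounded coefficients. It {\it converges uniformly} if $\sup_t\|h^{(r)}(t)\|\le C^r$ for some $C$ and all $r$.

System \eqref{lin} is a {\it node} if $\|\Phi(t,s)\|\le Ke^{-\gamma|t-s|}$, with $\gamma>0$, for all $t\ge s$ or for all $t\le s$. A nonresonant system that is not a node is a {\it saddle}. Two linear systems are {\it kinematically similar} if they are related by $x=S(t)y$ with $S$ and $S^{-1}$ bounded.

For $\la\in\R^n$ put $\Lambda={\rm diag}(\la_1,\dots,\la_n)$ and $\delta_j(k)=\ip k\la-\la_j$. The vector $\la$ is {\it nonresonant} if $\delta_j(k)\ne0$ for all $j$ and all $|k|\ge2$. In that case set
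\[
w_j(k)=\log^+\frac1{|\delta_j(k)|},\qquad w(k)=\max_jw_j(k),
\]
and define $W$ by Siegel's recursion \cite{Si42,Po}:
\[
W(e_i)=0,\qquad W(k)=w(k)+\max\{W(k')+W(k'');\ k'+k''=k,\ k',k''\in\Z_+^n\setminus\{0\}\}.
\]
We say that $\la$ satisfies {\it condition} (W) if it is nonresonant and $\sup_kW(k)/|k|<\infty$.

Our main result is the following classification.

\begin{theorem}\label{t1}
Assume that system \eqref{lin} is nonresonant.
\begin{itemize}
\item[$(a)$] If it is a node, the linearization of every $f\in\F$ converges uniformly.
\item[$(b)$] If it is a saddle, the following statements are equivalent.
\begin{itemize}
\item[$(i)$] The linearization of every $f\in\F$ converges uniformly.
\item[$(ii)$] The linearization converges uniformly for a nonmeagre set of $f$ in $\F_{ap}$.
\item[$(iii)$] System \eqref{lin} is kinematically similar to $\dot y=c(t)\Lambda y$, where $c$ is a scalar function with $0<\inf c\le\sup c<\infty$, and $\la\in\R^n$ satisfies {\rm(W)}.
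\end{itemize}
\end{itemize}
\end{theorem}

Statement $(a)$ is essentially that of \cite{WL} and is included for completeness. Statement $(b)$ assumes no recurrence, no block structure and no bound on the width of the spectrum. It says that the only saddles admitting a Siegel theorem are autonomous ones, up to changes of frame and of time. An autonomous precursor of this rigidity is the divergence caused by Jordan blocks \cite{Yo,DG}.

Next we turn to nonuniform systems. A function of $t$ is {\it tempered} if it is $O(e^{\epsilon|t|})$ for every $\epsilon>0$. Suppose that \eqref{lin} is carried to $\dot y=\Lambda y$ by $x=S(t)y$ with $S$ and $S^{-1}$ tempered. This is the nonuniform kinematic similarity of \cite{Zh} with arbitrarily small exponent, and the nonuniform dichotomy spectrum is then $\{\la_1,\dots,\la_n\}$. If $\la$ is nonresonant, every $f\in\F$ has a unique formal linearization with tempered coefficients. In this setting $H$ denotes that series.

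\begin{theorem}\label{t2}
In the above situation let $\la$ be nonresonant, and let $\la_\alpha<0<\la_\beta$. If
\[
\sup_{t\in\R}|S(t)e_\alpha|^{\la_\beta}\,|S(t)e_\beta|^{|\la_\alpha|}=\infty,
\]
then for generic $f\in\F$ the series $H(t,\cdot)$ diverges for every $t$.
\end{theorem}

For example, let $A(t)={\rm diag}(-\vartheta+\xi(t),1)$ with $\vartheta>0$ irrational. Take $\xi(t)=\epsilon/(1+|t|)$, or any almost periodic $\xi$ of mean zero whose primitive is unbounded above. The dichotomy spectrum is $\{-\vartheta,1\}$, yet the linearization generically diverges, even when $\vartheta$ is the golden mean. The same modification applies to any nonresonant $\Lambda$ with entries of both signs.

The main source of nonuniform systems is ergodic theory. Let $\theta^t$ be an ergodic measure preserving flow on a probability space $\Omega$, and let $A:\Omega\to M_n(\R)$ be bounded and measurable. Let $\la$ be the vector of Lyapunov exponents, listed with multiplicity. By the multiplicative ergodic theorem \cite{Ar}, almost every system $\dot x=A(\theta^t\omega)x$ is similar to $\dot y=\Lambda y$ in the tempered sense. A {\it gauge} is a measurable function $\varepsilon:\Omega\to(0,1]$. Consider
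\begin{equation}\label{ran}
\dot x=A(\theta^t\omega)x+f\big(t,\varepsilon(\theta^t\omega)x\big),\qquad f\in\F .
\end{equation}
The gauge lets us make the nonlinearity as small as we like, on a random domain as large as we like.

\begin{theorem}\label{t3}
Assume that $\la$ is nonresonant and has entries of both signs.
\begin{itemize}
\item[$(a)$] For each gauge one of two alternatives holds. Either, for almost every $\omega$, the series $H(t,\cdot)$ of \eqref{ran} converges for all $f$ and $t$; or, for almost every $\omega$, it diverges for generic $f$ and all $t$.
\item[$(b)$] The first alternative holds for some gauge if and only if $\la$ satisfies {\rm(W)} and the linear part is reducible in the following sense. There are measurable functions $c:\Omega\to[c_1,c_2]\subset(0,\infty)$ and $K:\Omega\to[1,\infty)$ such that, for almost every $\omega$, a transformation $x=S_\omega(t)y$ with $\|S_\omega(t)^{\pm1}\|\le K(\theta^t\omega)$ carries $\dot x=A(\theta^t\omega)x$ to $\dot y=c(\theta^t\omega)\Lambda y$.
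\end{itemize}
\end{theorem}

Let $\mu_i(t)$ be the logarithms of the singular values of $\Phi(t,0)$, ordered like the $\la_i$. Reducibility forces the random variables $\la_j\mu_i(t)-\la_i\mu_j(t)$, $t\ge0$, to be bounded in probability. So a nondegenerate central limit theorem for one of them rules out a random Siegel theorem, whatever the arithmetic of the exponents.

The arithmetic part of Theorems \ref{t1} and \ref{t3} comes from the last result.

\begin{theorem}\label{t4}
Let $A=\Lambda$, where $\la$ is nonresonant and has entries of both signs. Let $J\subset\R$ be measurable, with positive lower density at $+\infty$ and at $-\infty$.
\begin{itemize}
\item[$(a)$] If {\rm(W)} holds, the linearization of every $f\in\F$ converges uniformly.
\item[$(b)$] If $H(0,\cdot)$ converges for every $f\in\F$ that vanishes for $t\notin J$, then {\rm(W)} holds.
\item[$(c)$] Bruno's condition $\sum_t2^{-t}\max_{2\le|k|\le2^t}w(k)<\infty$ implies {\rm(W)}. For $n=2$, {\rm(W)} holds if and only if $|\la_1/\la_2|$ is a Brjuno number.
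\end{itemize}
\end{theorem}

Statement $(a)$ and the first part of $(c)$ follow the classical arguments of Siegel and Bruno. Thus (W) holds for almost every $\la$. Statement $(b)$ does not use Yoccoz's theorem. As in control theory, we realize iterated Lie brackets by successive pulses in time, and we show that a failure of (W) produces brackets that are too large.

Time dependence of $f$ is essential to our proofs. We make no claim about autonomous perturbations. Likewise the perturbations in Theorem \ref{t3} are chosen path by path and need not be stationary.

Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s2}, and Theorem \ref{t3} in Section \ref{s3}. Section \ref{s4} contains the proof of Theorem \ref{t4}, which uses only Lemma \ref{baire} from the earlier sections.

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s2}

\subsection{The basic results}

We begin with some facts that hold in both the uniform and the tempered setting. The series $H$ is obtained degree by degree from \eqref{hom} by Green's formula. Hence $h^{(r)}(t)$ is a continuous polynomial of degree less than $r$ in $f$. By dominated convergence it is also continuous under bounded almost everywhere convergence of the coefficients of $f$.

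If $\varphi$ is the evolution of \eqref{non}, then $H(t,\Phi(t,s)y)=\varphi(t,s,H(s,y))$. So $H(t,\cdot)$ converges for all $t$ or for none.

A linear substitution of norm at most $K$ multiplies the norm of a form of degree $r$ by at most $(CK)^r$. The dilation $x\mapsto\kappa x$ multiplies $f_k$ and $h_k$ by $\kappa^{|k|-1}$. Therefore property $(i)$ of Theorem \ref{t1} is invariant under kinematic similarity, and under bi-Lipschitz changes of time.

The first lemma is a standard device; compare \cite{Il,PM}.

\begin{lemma}\label{baire}
Let $p_r$, $r\ge2$, be continuous polynomial maps of degree at most $r$ from a real Banach space to normed spaces. If $\sup_r\|p_r(f)\|^{1/r}<\infty$ for a nonmeagre set of $f$, then there is an $M$ such that $\|p_r(f+if')\|\le M^r$ whenever $\|f\|,\|f'\|\le1$.
\end{lemma}

\begin{proof}
One of the closed sets $\{f;\ \|p_r(f)\|\le N^r\text{ for all }r\}$ contains a ball. By Bernstein's inequality, a polynomial of degree at most $r$ that is bounded by $1$ on $[-1,1]$ is bounded by $(2|z|+1)^r$ on $\mathbb C$. Apply this first on the lines through the centre of the ball, and then on the lines $f+zf'$.
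\end{proof}

The next lemma is the source of the rigidity.

\begin{lemma}\label{test}
Let $\la_\alpha<0<\la_\beta$. Let $x_\alpha,x_\beta$ be nonzero solutions of \eqref{lin} with $\log|x_i(t)|=\la_i\psi(t)+o(|t|)$, where $\liminf_{|t|\to\infty}\psi(t)/t>0$. Put
\[
\rho(t)=|x_\alpha(t)|^{\la_\beta}|x_\beta(t)|^{|\la_\alpha|}.
\]
Let $s,t_0\in\R$, and let $I\subset[s,s+1]$ have positive measure. Suppose that for every $r\ge2$, and every bounded $F$ of degree $r$ vanishing off $I$, equation \eqref{hom} has a tempered solution with $\|h(t_0)\|\le M^r\sup_t\|F(t)\|$. Then $\rho(s)\le C\rho(t_0)$, where $C$ depends only on $M$, $n$, $\la_\alpha$, $\la_\beta$ and $\sup\|A\|$.
\end{lemma}

\begin{proof}
Choose a linear form $\ell$ of norm one with $|\ell(x_i(s))|\ge|x_i(s)|/2$ for $i=\alpha,\beta$. Choose a unit vector $v$, and let $\phi$ solve $\dot\phi=-A^T\phi$, $\phi(s)=v$. Take
\[
F(t,y)=\mathbf 1_I(t)\,\ell(\Phi(s,t)y)^r\,\Phi(t,s)v ,
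\]
so that $\|F\|\le C^r$. For $p+q=r$ let $u(t)$ be the coefficient of $\xi^p\zeta^q$ in $\ip{\phi(t)}{h(t,\xi x_\alpha(t)+\zeta x_\beta(t))}$. By \eqref{hom},
\[
\dot u=\mathbf 1_I\binom rp\ell(x_\alpha(s))^p\ell(x_\beta(s))^q,\qquad
|u(t)|\le C^r\|h(t)\|\,|\phi(t)|\,|x_\alpha(t)|^p|x_\beta(t)|^q .
\]
Put $\kappa_0=\la_\beta/(\la_\beta-\la_\alpha)$.

Suppose $s\ge t_0$, and let $r\to\infty$ with $p/r\to\kappa\in(\kappa_0,1)$. Then $p\la_\alpha+q\la_\beta\to-\infty$, whereas the growth rate of $\phi$ is independent of $r$. So for large $r$ we have $u(t)\to0$ as $t\to+\infty$, and $u(t_0)=-\int_I\dot u$. Taking $r$th roots and passing to the limit gives
\[
|x_\alpha(s)|^\kappa|x_\beta(s)|^{1-\kappa}\le CM|x_\alpha(t_0)|^\kappa|x_\beta(t_0)|^{1-\kappa}.
\]
Now let $\kappa\to\kappa_0$.

If $s+1\le t_0$, use $\kappa<\kappa_0$ and $t\to-\infty$ instead. If $|s-t_0|<1$, the conclusion follows from the boundedness of $A$.
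\end{proof}

We shall use Theorem 1 of Bochi and Gourmelon \cite{BG}. It states that a continuous invertible linear cocycle over a homeomorphism of a compact space has a dominated splitting of index $i$ if and only if the ratio of the $(i+1)$th to the $i$th singular value of its iterates decays uniformly exponentially.

\begin{proposition}\label{split}
Let \eqref{lin} be a saddle. There exist a nonresonant $\la\in\R^n$ with entries of both signs, a Lipschitz function $\psi$, and an invariant splitting $\R^n=\bigoplus E_i(t)$ with bounded projections, having the following properties. The summands correspond to the distinct values $\la_i$ and have their multiplicities as dimensions. Every nonzero solution in $E_i$ satisfies
\[
\log\frac{|x(t)|}{|x(s)|}=\la_i(\psi(t)-\psi(s))+o(t-s)\qquad\text{as }t-s\to\infty .
\]
Moreover $\psi(t)-\psi(s)\ge\gamma(t-s)$ for some $\gamma>0$ and all large $t-s$.
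\end{proposition}

\begin{proof}
Let $\mu(t,s)\in\R^n$ be the decreasing list of logarithms of the singular values of $\Phi(t,s)$. Let $\mathcal M$ be the compact set of limit points of $\mu(t,s)/(t-s)$ as $t-s\to\infty$.

The evolution operator of \eqref{hom} is $h\mapsto\Phi(t,s)h(\Phi(s,t)\,\cdot)$. Give the forms of degree $r$ the usual $O(n)$-invariant inner product, for which monomials are orthogonal. The singular values of this operator are then $e^{-\ip Q{\mu(t,s)}}$, where $Q=k-e_j$ and $|k|=r$. By the dichotomy and the minimax principle, there is a $\gamma_r>0$ with $|\ip Q{\mu(t,s)}|\ge\gamma_r(t-s)$ for large $t-s$. The region where $t-s$ is large is connected. Hence $\ip Q{\cdot}$ has a constant nonzero sign on $\mathcal M$. This applies in particular to every nonzero $Q\in\Z_+^n$.

Fix $\la\in\mathcal M$. It is nonresonant. It has entries of both signs, since otherwise \eqref{lin} would be a node. So the hyperplane $\la^\perp$ meets the open positive orthant. Any $\la'\in\mathcal M$ has the same sign as $\la$ at the rational points of the orthant, and so vanishes on an open piece of that hyperplane. Thus $\mathcal M\subset\{c\la;\ c_1\le c\le c_2\}$ with $c_1>0$. Consequently
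\begin{equation}\label{mu}
\mu(t,s)=\frac{\mu_1(t,s)}{\la_1}\,\la+o(t-s),\qquad \mu_1(t,s)\ge\tfrac12c_1\la_1(t-s)
\end{equation}
for large $t-s$.

Whenever $\la_i>\la_{i+1}$ there is therefore a uniform exponential gap between the $i$th and $(i+1)$th singular values. Apply \cite{BG} to the shift on the orbit closure of the sequence $(\Phi(m+1,m))_{m\in\Z}$, and extend the resulting splitting to all times by $\Phi$. Its projections are bounded. By domination, the singular values of $\Phi(t,s)|_{E_i}$ agree, up to bounded factors, with the corresponding group of singular values of $\Phi(t,s)$. The assertions follow from \eqref{mu} with $\psi=\la_1^{-1}\log|x_1|$, where $x_1$ is a fixed nonzero solution in the top summand.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

$(a)$ Reversing time if necessary, assume that $\|\Phi(t,s)\|\le Ke^{-2\gamma(t-s)}$ for $t\ge s$. Choose $r$ with $r\gamma>\sup\|A\|$. After the change of variables given by the terms of $H$ of degree less than $r$, the nonlinearity $f$ is $O(|x|^r)$, uniformly on a complex ball. Solutions starting in a smaller ball satisfy $|x(t)|\le Ke^{-\gamma(t-s)}|x(s)|$. Hence
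\[
x(s)\longmapsto x(s)+\int_s^\infty\Phi(s,t)f(t,x(t))\,dt
\]
is holomorphic and bounded on that ball, uniformly in $s$. It is tangent to the identity and linearizes the system. Its inverse is holomorphic and bounded on a uniform ball. By uniqueness, $H$ converges uniformly.

\smallskip
$(b)$ Clearly $(i)$ implies $(ii)$. By the invariance of $(i)$ and Theorem \ref{t4}$(a)$, $(iii)$ implies $(i)$.

Assume $(ii)$. By Lemma \ref{baire}, $\sup_t\|h^{(r)}(t)\|\le M^r$ on the unit ball of $\F_{ap}$. Every bounded measurable function is an almost everywhere limit of continuous periodic functions with the same bound. So the estimate holds on the unit ball of $\F$, and $(i)$ follows.

If $f=F$ is homogeneous of degree $r$, then $h^{(r)}$ is the bounded solution of \eqref{hom}. Thus Lemma \ref{test} applies, with a single constant, to all $s,t_0$ and all pairs of solutions in summands $E_\alpha,E_\beta$ of Proposition \ref{split} with $\la_\alpha<0<\la_\beta$. Exchanging $s$ and $t_0$, we see that
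\[
\la_\beta^{-1}\log|x_\beta(t)|-\la_\alpha^{-1}\log|x_\alpha(t)|
\]
has uniformly bounded oscillation on $\R$. Two solutions whose exponents have the same sign can be compared through a third of the opposite sign. Hence every nonzero solution in $E_i$ satisfies
\begin{equation}\label{rig}
C^{-1}\le\frac{|x(t)|}{|x(s)|}\,e^{-\la_i(\psi(t)-\psi(s))}\le C,\qquad s,t\in\R .
\end{equation}

Replace $\psi(t)$ by $T^{-1}\int_t^{t+T}\psi$ with $T$ large. This changes $\psi$ by a bounded function, and now $c=\dot\psi$ is bounded and at least $\gamma$. Let the columns of $B$ be bases of the spaces $E_i(0)$, and set $S(t)=\Phi(t,0)Be^{-\psi(t)\Lambda}$. By \eqref{rig} and the boundedness of the projections, $S$ and $S^{-1}$ are bounded. The transformation $x=S(t)y$ carries \eqref{lin} to $\dot y=c(t)\Lambda y$.

Property $(i)$ passes to this system and, after a change of time, to $\dot y=\Lambda y$. Theorem \ref{t4}$(b)$ with $J=\R$ gives (W). This proves $(iii)$. \qed

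\subsection{Proof of Theorem \ref{t2}}

Suppose that $H(0,\cdot)$ converges for a nonmeagre set of $f$. By Lemma \ref{baire}, $\|h^{(r)}(0)\|\le M^r$ on the unit ball of $\F$. Apply Lemma \ref{test} with $t_0=0$, $\psi(t)=t$ and $x_i(t)=e^{\la_it}S(t)e_i$. It shows that $\rho(s)=|S(s)e_\alpha|^{\la_\beta}|S(s)e_\beta|^{|\la_\alpha|}$ is bounded, contrary to the hypothesis. \qed

\section{Proof of Theorem \ref{t3}}\label{s3}

We work on an invariant set of full measure on which the ergodic theorems used below hold.

\smallskip
$(a)$ For system \eqref{ran} put $M(\omega)=\sup_r\sup_{\|f\|\le1}\|h^{(r)}(0)\|^{1/r}$. This function is measurable, since the inner supremum may be taken over a countable family of step functions. If $M(\omega)<\infty$, all the series converge. If $M(\omega)=\infty$, the generic series diverges, by Lemma \ref{baire}. Convergence does not depend on $t$, and $\F$ is translation invariant. So the set $\{M<\infty\}$ is invariant, and has measure zero or one.

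\smallskip
$(b)$ We first note that a transformation $S_\omega$ as in the statement is tempered, as is its inverse. Indeed, $\log\|S_\omega(t)^{\pm1}\|$ is Lipschitz because $\dot S_\omega=AS_\omega-cS_\omega\Lambda$. It is bounded at the times of visit to a set $\{K\le K_0\}$ of positive measure, and by Birkhoff's theorem the gaps between these times are $o(|t|)$. Hence $S_\omega$ matches the tempered linearization of \eqref{ran} with that of the reduced system.

{\it Sufficiency.} Take $\varepsilon=K^{-2}$. In the variable $y$ the terms of degree $r$ of the nonlinearity have norm at most $C^r\|f\|$. A dilation, a change of time and Theorem \ref{t4}$(a)$ give convergence.

{\it Necessity.} Suppose that $M<\infty$ almost everywhere. Let $E_i(\omega)$ be the Oseledets spaces, and let $E_1$ be the one with the largest exponent $\la_1$. Write $\Phi_\omega$ for the evolution operator along $\omega$, and set
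\[
\psi(t,\omega)=\frac{\log\big|\det\Phi_\omega(t,0)|_{E_1(\omega)}\big|}{\la_1\dim E_1},\qquad
u(\omega)=\sup_{t\ge0}\Big(\frac t2-\psi(t,\omega)\Big).
\]
Then $\psi$ is an additive cocycle, uniformly Lipschitz in $t$, and $\psi(t,\omega)/t\to1$. So $u$ is finite and uniformly Lipschitz along orbits. Also $u(\omega)\ge t/2-\psi(t,\omega)+u(\theta^t\omega)$ for $t\ge0$. Therefore
\[
\widetilde\psi(t,\omega):=\psi(t,\omega)-u(\theta^t\omega)+u(\omega)=\int_0^tc(\theta^s\omega)\,ds ,
\]
where $c(\omega)=\liminf_{m\to\infty}m\widetilde\psi(1/m,\omega)$ is bounded and at least $1/2$.

Let $\Omega_0$ be the set of $\omega$ such that $M(\omega)$, $u(\omega)$ and the norms of the Oseledets projections are at most $M_0$, and $\varepsilon(\theta^t\omega)\ge1/M_0$ for a set of $t\in[0,1]$ of positive measure. For large $M_0$ it has positive measure. Let $T(\omega)=\{t;\ \theta^t\omega\in\Omega_0\}$.

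For $s,t_0\in T(\omega)$, Lemma \ref{test} applies with constant $M_0^2$ and
\[
I=\{t\in[s,s+1];\ \varepsilon(\theta^t\omega)\ge1/M_0\}.
\]
As in the proof of Theorem \ref{t1}, the functions $\la_i^{-1}\log|x(t)|$, for solutions $x$ in the spaces $E_i$, differ from one another by functions of uniformly bounded oscillation on $T(\omega)$. In particular all singular values of $\Phi_\omega(t,s)|_{E_1}$ are comparable for $s,t\in T(\omega)$. Hence \eqref{rig} holds for $s,t\in T(\omega)$ with the function $\psi(\cdot,\omega)$. Since $u$ is bounded on $\Omega_0$, it also holds with $\widetilde\psi(\cdot,\omega)$.

Put $S_\omega(t)=\Phi_\omega(t,0)B_\omega e^{-\widetilde\psi(t,\omega)\Lambda}$. Here $B_\omega$ is chosen so that, at one time in $T(\omega)$, the columns of $S_\omega$ are orthonormal bases of the $E_i$. Then $\|S_\omega^{\pm1}\|\le C$ on $T(\omega)$. Thus $\|S_\omega(t)^{\pm1}\|\le K(\theta^t\omega)$ with $K=Ce^{C\tau}$, where $\tau(\omega)$ is the least positive integer such that $T(\omega)\cap[0,\tau]$ has positive measure. This proves reducibility.

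Finally fix a typical $\omega$. For large $K_0$ the set
\[
J=\{t;\ K(\theta^t\omega)\le K_0,\ \varepsilon(\theta^t\omega)\ge1/K_0\}
\]
has positive density at both ends of $\R$. After a dilation, every bounded perturbation of $\dot y=c(\theta^t\omega)\Lambda y$ vanishing off $J$ comes from a system \eqref{ran}. So its linearization converges at $t=0$. The change of time preserves positive lower density, and Theorem \ref{t4}$(b)$ gives (W). \qed

\section{Proof of Theorem \ref{t4}}\label{s4}

For $A=\Lambda$, the components of the coefficients of $H$ satisfy
\begin{equation}\label{coef}
\dot h_{k,j}+\delta_j(k)h_{k,j}=[y^k]f_j(t,H),
\end{equation}
where $[y^k]$ denotes the coefficient of $y^k$. In Subsections \ref{s41} and \ref{s42} we assume the hypothesis of statement $(b)$. By Lemma \ref{baire} it gives
\begin{equation}\label{U}
|h_{k,j}(0)|\le M^{|k|}\quad\text{for all complex $f$ vanishing off $J$ with }\|f\|\le1 .
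\end{equation}
Constants may depend on $\la$, $J$ and $M$.

\subsection{Lie brackets and their applications}\label{s41}

Take $f=\mathbf 1_J(t)x^ke_j$. Then $|h_{k,j}(0)|$ is the integral of $e^{-|\delta_j(k)t|}$ over the part of $J$ in a half line. For small $|\delta_j(k)|$ this is at least a constant times $1/|\delta_j(k)|$. Hence
\begin{equation}\label{cremer}
w(k)\le C_0|k| .
\end{equation}

Fix an index $j$. Write $\delta=\delta_j$, and call $X_k=y^k\,\partial/\partial y_j$, $|k|\ge2$, a {\it generator}. We have
\[
[X_k,X_l]=(l_j-k_j)X_{k+l-e_j},\qquad \delta(k+l-e_j)=\delta(k)+\delta(l).
\]
A {\it bracket} $Z$ is an iterated commutator of generators, regarded as an expression, whose value is $bX_k$ with $b\neq0$. We call $k$ its {\it exponent} and $g(Z)=\log|b|\ge0$ its {\it gain}. If $Z$ involves $N$ generators, then $N<|k|$, and expanding the commutators gives $2^{N-1}$ signed words $X_{m^1}\cdots X_{m^N}$. The {\it height} $\sigma(Z)$ is the maximum of $|\delta(m^1)+\dots+\delta(m^\nu)|$ over these words and all $\nu\le N$.

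If $Z$ is an iterated commutator of brackets $Z_i$ with exponents $k^i$, its words are concatenations of theirs. Therefore
\begin{equation}\label{height}
\sigma(Z)\le\max_i\sigma(Z_i)+\sum_i|\delta(k^i)| .
\end{equation}

\begin{lemma}\label{pulse}
Every bracket with exponent $k$ satisfies $g(Z)\le C(1+\sigma(Z))|k|$.
\end{lemma}

\begin{proof}
Let $G$ be the group of $|k|$-jets of maps tangent to the identity. For $P\in G$ there are unique $P_\pm\in G$ such that $P_+=P\circ P_-$ and every nonlinear term $y^le_i$ of $P_\pm$ has $\pm\delta_i(l)>0$. Indeed, in each degree this equation expresses $P_+-P_-$ through $P$ and terms of lower degree. Let $\ell(P)$ be the coefficient of $y^ke_j$ in $P_+-P_-$. It is a polynomial function on $G$.

For a vector field $Y=O(|y|^2)$ put
\[
\widehat Y\ell(P)=\frac d{d\zeta}\,\ell\big(\exp(\zeta Y)\circ P\big)\Big|_{\zeta=0}.
\]
The map $Y\mapsto\widehat Y$ preserves commutators, and $\widehat X_k\ell({\rm id})=1$. Hence $b$ is the signed sum, over the words of $Z$, of the numbers
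\begin{equation}\label{word}
\widehat X_{m^1}\cdots\widehat X_{m^N}\ell({\rm id})
=\partial_{\zeta_1}\cdots\partial_{\zeta_N}\,\ell\big(\exp(\zeta_NX_{m^N})\circ\dots\circ\exp(\zeta_1X_{m^1})\big)\Big|_{\zeta=0}.
\end{equation}

Fix a word. Choose sets $J_1<\dots<J_N$ of measure one in $J$, lying in $[-CN,0]$ if $\delta(k)>0$ and in $[0,CN]$ if $\delta(k)<0$. Take
\[
f=\sum_\nu z_\nu\mathbf 1_{J_\nu}(t)\,x^{m^\nu}e_j,\qquad |z_\nu|\le1 ,
\]
so that $\|f\|\le1$. In the variable $e^{-t\Lambda}x$, the evolution across all the pulses is the composition $P$ appearing in \eqref{word}, with
\[
\zeta_\nu=b_\nu z_\nu,\qquad b_\nu=\int_{J_\nu}e^{\delta(m^\nu)t}dt .
\]

The series $e^{-t\Lambda}H(t,e^{t\Lambda}y)$ has coefficients $e^{\delta_i(l)t}h_{l,i}(t)$. It is constant before the first pulse and after the last one, and the second value is $P$ composed with the first. Since the $h_{l,i}$ are bounded, the two values are $P_-$ and $P_+$. By the position of the pulses, $\ell(P)=\pm h_{k,j}(0)$. So \eqref{U} and Cauchy's inequality bound \eqref{word} by $M^{|k|}/\prod b_\nu$.

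Let $t_\nu$ be the barycentre of $J_\nu$. Jensen's inequality gives $b_\nu\ge e^{\delta(m^\nu)t_\nu}$. Summation by parts gives $|\sum\delta(m^\nu)t_\nu|\le2CN\sigma(Z)$. Hence $|b|\le2^NM^{|k|}e^{2CN\sigma(Z)}$.
\end{proof}

Now fix $\alpha,\beta$ with $\la_\alpha<0<\la_\beta$. The number $\vartheta=|\la_\alpha|/\la_\beta$ is irrational. Let $r_p/q_p$ be its convergents.

\begin{lemma}\label{plane}
The number $\vartheta$ is a Brjuno number, that is, $\sum_pq_p^{-1}\log q_{p+1}<\infty$.
\end{lemma}

\begin{proof}
In this proof take $j=\alpha$. Put $k^p=q_pe_\alpha+r_pe_\beta+e_\alpha$ and $\gamma_p=|r_p-q_p\vartheta|$, so that $|\delta(k^p)|=\la_\beta\gamma_p$. With $a=a_{p+1}$ the partial quotient, we have
\[
q_{p+1}=aq_p+q_{p-1},\qquad\gamma_{p-1}=a\gamma_p+\gamma_{p+1},\qquad\frac1{4q_p}\le a\gamma_p\le\frac1{q_p}.
\]
Define $Z_1=X_{k^1}$, $Z_2=X_{k^2}$ and $Z_{p+1}=({\rm ad}\,Z_p)^aZ_{p-1}$. The $a$ successive commutators produce the nonzero factors $q_{p-1}+(i-1)q_p$, $0\le i<a$. So $Z_{p+1}$ is a bracket with exponent $k^{p+1}$, and the gains satisfy
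\[
g_{p+1}\ge ag_p+g_{p-1}+a(\log a-C).
\]
By \eqref{height} the heights are bounded, because $\sum\gamma_p<\infty$. Lemma \ref{pulse} gives $g_p\le Cq_p$. Hence $I_p=\gamma_{p-1}g_p+\gamma_pg_{p-1}$ is bounded. On the other hand,
\[
I_{p+1}-I_p\ge a\gamma_p(\log a-C)\ge\frac{\log a_{p+1}}{4q_p}-\frac C{q_p}.
\]
Thus $\sum q_p^{-1}\log a_{p+1}<\infty$. The lemma follows from $q_{p+1}\le2a_{p+1}q_p$.
\end{proof}

For large $R$ put $\eta(R)=2\la_\beta/q$, where $q$ is the largest $q_p\le R$. The function $\eta$ is nonincreasing, so Lemma \ref{plane} gives
\begin{equation}\label{eta}
\sum_t\eta(2^{t/2})<\infty,\qquad\eta(R)\le\frac C{\log R}.
\end{equation}
Any $q$ consecutive multiples of $\vartheta$ are $2/q$-dense modulo one. Hence there are $R_0$ and $C_1\ge1$ with the following property. If $R\ge R_0$ and $|\xi|\le(2+\|\Lambda\|)R$, there is an integer vector $d=d_\alpha e_\alpha+d_\beta e_\beta$ with
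\begin{equation}\label{tune}
2\le R\le d_\alpha,d_\beta\le C_1R,\qquad|\ip d\la-\xi|\le\eta(R).
\end{equation}

The next lemma merges several brackets into one, with a factorial gain.

\begin{lemma}\label{merge}
Let $Z_1,\dots,Z_a$ be brackets with exponents $k^1,\dots,k^a$, and let $R\ge R_0$.
\begin{itemize}
\item[$(a)$] If $k\ge\sum k^i+C_1R(e_\alpha+e_\beta)$ componentwise, there is a bracket $Z$ with exponent $k$ such that
\[
g(Z)\ge\sum g(Z_i)+\log(a-1)!,\qquad\sigma(Z)\le\max\sigma(Z_i)+3\Delta ,
\]
where $\Delta=\eta(R)+|\delta(k)|+\sum|\delta(k^i)|$.
\item[$(b)$] If $R\ge a$ and $\sum|\delta(k^i)|\le2$, one can choose such a $k$ with $|\delta(k)|\le\eta(R)$ and $k\le\sum k^i+C_1^2R(e_\alpha+e_\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Order the brackets so that $k^1_j\ge\dots\ge k^a_j$. Put $m=k-\sum k^i+ae_j$ and
\[
Z=[Z_a,\dots,[Z_2,[Z_1,X_m]]\dots].
\]
The first commutator produces the factor $m_j-k^1_j$. For $i\ge2$ the $i$th produces
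\[
m_j+\sum_{l<i}(k^l_j-1)-k^i_j\ge a-i+1 .
\]
If $m_j\ne k^1_j$, the estimate of the gain follows.

If $m_j=k^1_j$, add to the list the generator $X_d$, with $d$ given by \eqref{tune} for $\xi=\la_j$, and repeat the construction. Then $m_j$ is replaced by $m_j+1-d_j$. If $d_j=0$, the new $m_j$ exceeds every $j$th entry in the list. Otherwise $d_j\ge2$, and the new $m_j$ is less than $k^1_j$. In both cases the first factor is nonzero.

Since $|\delta(d)|\le\eta(R)$ and $|\delta(m)|\le\Delta$, the estimate of the height follows from \eqref{height}.

$(b)$ Take $k=\sum k^i+d$, with $d$ given by \eqref{tune} for the parameter $C_1R$ and $\xi=-\sum\delta(k^i)-(a-1)\la_j$.
\end{proof}

\subsection{Nested families of small divisors}\label{s42}

Let $\mathcal N$ be a set of $N$ points, each labelled by one of the indices $1,\dots,n$. For $P\subset\mathcal N$ let $m(P)\in\Z_+^n$ count the labels in $P$. We keep $j,\alpha,\beta$ fixed and fix also $c_0>0$.

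\begin{proposition}\label{nest}
There are constants $L_*$ and $C$, independent of $\mathcal N$, with the following property. Let $\mathcal P$ be a family of subsets of $\mathcal N$, any two of which are nested or disjoint. Suppose each $P\in\mathcal P$ carries a level $L=L(P)\ge L_*$ and a vector $k=k(P)\in\{m(P),m(P)+e_\alpha\}$ such that
\begin{equation}\label{level}
k_\alpha,k_\beta\ge c_0|k|,\qquad L/C_0\le|k|\le5L^2,\qquad|\delta(k)|\le e^{-L}.
\end{equation}
Suppose also that distinct levels $L<L'$ satisfy $L'\ge e^L$, and that $P\subsetneq P'$ implies $L(P)<L(P')$. Then $\sum_{P\in\mathcal P}L(P)\le CN$.
\end{proposition}

\begin{proof}
Throughout, $L_*$ is taken large. Put $\tau(L)=(\log L)^{-1/2}$. The sum of $\tau$ over the levels is bounded by an absolute constant.

We construct inductively a bracket $Z_P$ with exponent $k(P)$. Fix $P$, with level $L$ and vector $k$. Let $P_1,\dots,P_b$ be the maximal members of $\mathcal P$ strictly inside $P$, with levels $L_i$ and vectors $k^i$. Then
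\begin{equation}\label{room}
\sum k^i\le k+be_\alpha,\qquad\sum|k^i|\le2|k| .
\end{equation}
We shall merge some of the $Z_{P_i}$ into brackets called {\it bundles}, and discard the others. The {\it mass} $\mu$ of a bundle is the sum of $|k^i|$ over its members. Every bundle will have an exponent $l$ with $|\delta(l)|\le\eta(\mu^{1/2})$. Define the integer $T$ by $2^T\le\tau(L)|k|<2^{T+1}$, so that $2^T\ge L^{1/2}$.

\smallskip
{\it Step 1: grouping.} For each level $L'<L$, split the $Z_{P_i}$ of level $L'$ into groups of $a=\lceil e^{L'/4}\rceil$, and discard the fewer than $a$ that remain. Merge each group by Lemma \ref{merge}$(b)$ with $R=a$. The resulting bundle has mass
\[
a\le\mu\le e^{L'/3}\le L^{1/3}.
\]
This merge has $\Delta\le C/L'$, and it increases the gain by at least $\log(a-1)!\ge aL'/8$. The discarded mass, over all levels, is at most $2^T$.

\smallskip
{\it Step 2: pairing.} For $t<T$, in increasing order, pair off the bundles with mass in $[2^t,2^{t+1})$, discarding at most one. Merge each pair by Lemma \ref{merge}$(b)$ with $R=2^{(t+2)/2}$. This merge has $\Delta\le4\eta(2^{t/2})$. The discarded mass is at most $2^{T+1}$. At the end all bundles have mass in $[2^T,2^{T+1})$.

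\smallskip
{\it Step 3: closing.} The previous merges enlarge only the entries $\alpha$ and $\beta$ of the sum of the exponents. A merge in Step 1 adds at most $Ca\le C\mu/L'$. A merge in Step 2 adds at most $C2^{-t/2}\mu$, and a member of level $L'$ takes part only when $2^{t+1}>e^{L'/4}$. By \eqref{room} and \eqref{level}, the sum of the exponents of the bundles is therefore at most
\[
k+D(e_\alpha+e_\beta),\qquad D=C\sum_i|k^i|/L_i .
\]

Discarding a bundle of mass $\mu$ lowers both entries by at least $c_0\mu$. Discard bundles one at a time, until none is left or Lemma \ref{merge}$(a)$ applies to those left, with the target $k$ and $R=2^{T/2}$. The mass discarded in this step is at most $C(D+2^T)$. If no bundle is left, put $Z_P=X_k$. Otherwise let $Z_P$ be the bracket given by that lemma. At most $4/\tau(L)$ bundles are merged, so by \eqref{eta}
\[
\Delta\le\Big(1+\frac4{\tau(L)}\Big)\eta(2^{T/2})+e^{-L}\le C\tau(L).
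\]

\smallskip
{\it Heights.} The height of $Z_P$ is at most $1$ plus the largest sum of $3\Delta$ along a chain of successive merges in its construction. Such a chain contains at most one grouping and one closing for each level. It contains at most one pairing for each $t$. Indeed, the pairings made before a bracket of level $L'$ is closed have $2^t\le5L'^2$, and those made afterwards have $2^{t+1}>e^{L'/4}$. By \eqref{eta} all heights are bounded by one constant. Lemma \ref{pulse} and \eqref{level} now give
\begin{equation}\label{upper}
g(Z_P)+L(P)\le C|k(P)|\le2C|P|\qquad\text{for all }P\in\mathcal P .
\end{equation}

{\it Gains.} Each retained $Z_{P_i}$ contributes at least $g(Z_{P_i})+L_i/8$ to $g(Z_P)$. By \eqref{upper}, the corresponding sum over the discarded ones is at most a constant times the discarded mass. Hence
\[
g(Z_P)\ge\sum_i\Big(g(Z_{P_i})+\frac{L_i}8\Big)-C\sum_i\frac{|P_i|}{L_i}-C\tau(L)|P| .
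\]
Sum this over $P\in\mathcal P$. The gains of the nonmaximal members cancel. Using \eqref{upper} for the maximal ones, we get
\[
\frac18\sum_{P}L(P)\le C\sum_{P\ {\rm maximal}}|P|+C\sum_P\tau(L(P))|P| .
\]
The maximal members are disjoint, and so are the members of any one level. So the right side is at most $CN$.
\end{proof}

The separation of levels required above is supplied by linear algebra.

\begin{lemma}\label{sparse}
Let $\mathcal U$ be the set of powers of two $L$ for which some $k$ and $i$ satisfy $2\le|k|\le5L^2$ and $L\le w_i(k)<2L$. Apart from finitely many elements, $\mathcal U$ is a union of $4n$ classes in each of which $L<L'$ implies $L'\ge e^L$.
\end{lemma}

\begin{proof}
Let $L_0,\dots,L_n\in\mathcal U$ satisfy $L_{\nu+1}\ge4L_\nu$, and let $Q_\nu=k-e_i$ be corresponding vectors. By Cramer's rule there is a nontrivial integer relation $\sum c_\nu Q_\nu=0$ with $|c_\nu|\le n!(5L_n^2)^n$. Take its scalar product with $\la$. For the first $\nu$ with $c_\nu\ne0$ we obtain
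\[
e^{-2L_\nu}\le CL_n^{2n}e^{-4L_\nu},
\]
and so $L_n\ge C^{-1}e^{L_0/n}$. Thus advancing $2n$ places in $\mathcal U$ takes $L$ to at least $C^{-1}e^{L/n}$. For large $L$, advancing $4n$ places takes it beyond $e^L$. Classify the elements by their position modulo $4n$.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

$(a)$ Let $U=\sum u_ky^k$ be the analytic germ with $U(0)=0$ defined by
\[
U=y_1+\dots+y_n+\|f\|\sum_{r\ge2}(nU)^r .
\]
Since $w\ge0$, the function $W$ is superadditive. Hence $\sum W(k^i)\le W(k)-w(k)$ whenever $k$ is a sum of at least two nonzero vectors $k^i$. The bounded solution of \eqref{coef} is at most $e^{w(k)}$ times the supremum of the right side. By induction $\sup_t|h_{k,j}(t)|\le e^{W(k)}u_k$, and (W) gives uniform convergence.

\smallskip
For $(b)$ and $(c)$ we first decompose $W$. Given a vector in $\Z_+^n$, realize it as $m(\mathcal N)$ with $|\mathcal N|=N$. Unfolding the recursion gives
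\[
W(m(\mathcal N))=\sum_{v\in\mathcal T}w(m(v)),
\]
where $\mathcal T$ is a family of $N-1$ subsets of $\mathcal N$, each with at least two points, any two of which are nested or disjoint. Fix a large $s_0$. For $s\ge s_0$ let
\[
\mathcal T_{i,s}=\{v\in\mathcal T;\ w_i(m(v))\ge2^s\}.
\]
This is a forest under inclusion, so at least half of its members have at most one child in it.

A member $v$ with no child gives a {\it piece} $P=v$ of the first kind. A member $v$ with exactly one child $v'$ gives a piece $P=v\setminus v'$ of the second kind. The pieces coming from $\mathcal T_{i,s}$ form a family $\mathcal P_{i,s}$ of disjoint sets, and
\begin{equation}\label{sum}
W(m(\mathcal N))\le2^{s_0}N+2\sum_{i=1}^n\sum_{s\ge s_0}2^s\,\#\mathcal P_{i,s}.
\end{equation}

A piece of the first kind has $|\delta_i(m(P))|\le e^{-2^s}$. One of the second kind has $|\ip{m(P)}\la|\le2e^{-2^s}$. By nonresonance all pieces are large when $s_0$ is large. Since $\ip{m(P)}\la$ is bounded, there are indices with $\la_\alpha<0<\la_\beta$ such that $m(P)_\alpha,m(P)_\beta\ge2c_0|P|$, where $c_0>0$ depends only on $\la$. Put
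\[
(k(P),j)=\begin{cases}(m(P),i)&\text{for the first kind},\\(m(P)+e_\alpha,\alpha)&\text{for the second kind}.\end{cases}
\]
In both cases
\begin{equation}\label{piece}
w_j(k(P))\ge2^{s-1}.
\end{equation}

$(b)$ There are at most $4^{-s}N$ pieces in $\mathcal P_{i,s}$ with $|P|>4^s$. They contribute $O(N)$ to \eqref{sum}, and we omit them. For each remaining piece let $L(P)$ be the power of two with $L\le w_j(k(P))<2L$. By \eqref{piece}, $L(P)=2^{s+e}$ with $e\ge-1$. By \eqref{cremer}, conditions \eqref{level} hold and $L(P)\in\mathcal U$.

Sort the pieces according to $i$, $e$, the kind, the pair $\alpha,\beta$, and the class of $L(P)$ in Lemma \ref{sparse}. For each $e$ this gives a bounded number of families. Since $2^s=2^{-e}L(P)$, it suffices to show that
\begin{equation}\label{goal}
\sum_{P\in\mathcal P}L(P)\le CN
\end{equation}
for each family $\mathcal P$, with $C$ independent of $e$.

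Within $\mathcal P$ the index $j$ is fixed and the level determines $s$. So pieces of equal level are disjoint. It remains to make pieces of different levels nested or disjoint. Say that $x\in\mathcal T$ {\it cuts} a piece $P$ if $P$ meets both $x$ and its complement. If $P$ comes from $v\in\mathcal T_{i,s}$, this forces $v$ to be the smallest member of $\mathcal T_{i,s}$ containing $x$. Hence $x$ cuts at most one piece of each level.

Each $P'\in\mathcal P$ has the form $x$ or $x\setminus x'$ with $x,x'\in\mathcal T$. Delete all pieces of lower level that are cut by $x$ or $x'$. The sum of the levels of all deleted pieces is at most
\[
\sum_{P'\in\mathcal P}4\log L(P')\le\frac12\sum_{P'\in\mathcal P}L(P').
\]
A surviving piece is contained in, or disjoint from, every piece of higher level. Thus the surviving pieces satisfy the hypotheses of Proposition \ref{nest}. This proves \eqref{goal}, and (W) follows from \eqref{sum}.

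\smallskip
$(c)$ Put $\overline w(R)=\max_{2\le|k|\le R}w(k)$, and let $R_s$ be the least $R$ with $\overline w(R)\ge2^{s-1}$. By \eqref{piece}, every $P\in\mathcal P_{i,s}$ has $|P|+1\ge R_s$. So $\#\mathcal P_{i,s}\le2N/R_s$. Grouping the indices $s$ with $2^{t-1}<R_s\le2^t$, we get
\[
\sum_s\frac{2^s}{R_s}\le8\sum_t2^{-t}\,\overline w(2^t).
\]
By \eqref{sum}, Bruno's condition implies (W).

For $n=2$ it is classical that Bruno's condition holds when $|\la_1/\la_2|$ is a Brjuno number \cite{Br}. Conversely, (W) gives \eqref{U} with $J=\R$, by statement $(a)$ and Lemma \ref{baire}. Lemma \ref{plane} then shows that $|\la_1/\la_2|$ is a Brjuno number. \qed

\end{document}
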